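\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\renewcommand{\phi}{\varphi}
\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\cenv}{\mathrm{C}^*_{\textup{env}}}
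\newcommand{\sca}[1]{\langle #1\rangle}
\newcommand{\cspan}{\overline{\operatorname{span}}}

\begin{document}

\title[Dirichlet and Logmodular Tensor Algebras]{Dirichlet and Logmodular Tensor Algebras of Product Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the tensor algebra of a product system over an arbitrary submonoid $P$ of a group is Dirichlet. This happens if and only if the fibres are Hilbert bimodules whose supports are orthogonal over incomparable elements of $P$. We show that the Dirichlet property already follows from uniqueness of representing functionals, and hence from logmodularity. Conversely, Dirichlet tensor algebras are logmodular for a class of monoids that contains all submonoids of abelian groups and all Artin monoids. For a single $\ca$-correspondence all three properties therefore characterize Hilbert bimodules.

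As applications we describe the semi-Dirichlet tensor algebras, and we show that a subproduct system with a Dirichlet tensor algebra is a product system.
\end{abstract}

\maketitle

\section*{Introduction}

The aim of this paper is to decide which tensor algebras of product systems are Dirichlet. For a single $\ca$-correspondence $X$ the answer is due to Kakariadis \cite[Theorem 2.2]{Kak13}: $\T_X^+$ is Dirichlet exactly when $X$ is a Hilbert bimodule. Kakariadis, Katsoulis, Laca and Li \cite[Propositions 7.12 and 7.13]{KKLL} treated product systems over total orders. They showed that the Dirichlet property is equivalent to a relation, called reversibility, that has to hold inside the $\ca$-envelope. For injective systems they identified this relation with the bimodule property of the fibres.

Our main result (Theorem \ref{T:main}) holds for every product system $X$ over every submonoid $P$ of a group, and its criterion is read off from the fibres. The algebra $\T_X^+$ is Dirichlet if and only if every $X_p$ is a Hilbert bimodule and
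\begin{align*}
[X_p,X_p]\,[X_q,X_q]&=0 \quad\text{whenever } p^{-1}q\notin P\cup P^{-1},\\
\sca{X_p,X_p}\sca{X_q,X_q}&=0 \quad\text{whenever } pq^{-1}\notin P\cup P^{-1}.
\end{align*}
No injectivity or compact alignment is assumed. The monoid need not be a total order, even if all fibres are full (Example \ref{E:dyadic}). Related orthogonality conditions appear in Sehnem's work on Fell bundles over quasi-lattice ordered groups \cite{Seh20}.

We also strengthen the conclusion of \cite{Kak13}, already for a single correspondence. For uniform algebras one has the classical implications
\[
\text{Dirichlet}\ \Longrightarrow\ \text{logmodular}\ \Longrightarrow\ \text{unique representing measures}
\]
\cite{Hof62}, and $H^\infty$ is logmodular without being Dirichlet. Blecher and Labuschagne introduced logmodular operator algebras in \cite{BL03}, and compared the weak* versions of these properties for tracial algebras in \cite{BL06}. We prove that for tensor algebras the weakest of the three properties implies the strongest (Theorem \ref{T:main}). In particular every logmodular tensor algebra is Dirichlet.

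In the other direction, the classical passage from Dirichlet to logmodular uses $e^{a^*}e^{a}=e^{a^*+a}$, which is no longer available. We replace it by a factorization argument that works whenever $P$ is \emph{lexicographic} (Theorem \ref{T:log}). This covers submonoids of abelian groups, free and Artin monoids, $\bbN\rtimes\bbN^\times$ and the Magnus orders of free groups. We do not know whether this one implication holds for all $P$ (Remark \ref{R:open}).

Section \ref{S:prelim} fixes the terminology. The main result is proved in Section \ref{S:main}, and logmodularity is the subject of Section \ref{S:log}. Section \ref{S:app} contains the applications to semi-Dirichlet algebras, dynamical systems and subproduct systems.

\section{Preliminaries}\label{S:prelim}

We refer to \cite{BLM} for operator algebras, to \cite{Lan95} for Hilbert modules and to \cite{Exel} for Fell bundles. A product $VW$ of subspaces denotes the closed linear span of the products. We write $B^\sharp$ for the $\ca$-algebra $B$ with a new unit adjoined, whether or not $B$ is unital.

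Throughout, $P$ is a submonoid of a discrete group $G$ and $P^*=P\cap P^{-1}$. Two elements $p,q\in P$ are \emph{left comparable} if $p^{-1}q\in P\cup P^{-1}$, and \emph{right comparable} if $pq^{-1}\in P\cup P^{-1}$.

Let $\A$ be an operator algebra, regarded inside $B=\cenv(\A)$. It is \emph{Dirichlet} if $\A+\A^*$ is dense in $B$, and \emph{semi-Dirichlet} if $\A^*\A\subseteq\overline{\A+\A^*}$ \cite{DK11}. Put $\A^\sharp=\A+\bbC1\subseteq B^\sharp$. We call $\A$ \emph{logmodular} if the elements $a^*a$, with $a$ invertible in $\A^\sharp$, are dense among the positive invertible elements of $B^\sharp$. For unital $\A$ this agrees with the definition in \cite{BL03}. We use the same word for a subalgebra of any given $\ca$-algebra $B$.

A $\ca$-algebra $B$ is \emph{graded} if it is the reduced cross-sectional algebra of a Fell bundle $(B_g)_{g\in G}$. The finite sums of homogeneous elements, called \emph{polynomials}, are dense. There is a contractive projection onto each $B_g$ that kills the other fibres, and the projection $E$ onto $B_e$ is a faithful conditional expectation. For a subgroup $H$ there is a conditional expectation $E_H$ onto $B[H]:=\cspan\{B_h\mid h\in H\}$ that kills the other fibres. It is obtained by slicing the dual coaction with the state of $\ca(G)$ given by the characteristic function of $H$.

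An \emph{analytic family} in a graded $\ca$-algebra $B$ consists of closed subspaces $Y_p\subseteq B_p$, for $p\in P$, such that $Y_pY_q\subseteq Y_{pq}$, and $Y_u^*=Y_{u^{-1}}$ for $u\in P^*$. We associate to it
\begin{gather*}
\A=\cspan\{Y_p\mid p\in P\},\qquad D=\cspan\{Y_u\mid u\in P^*\},\\
\A_0=\cspan\{Y_p\mid p\in P\setminus P^*\}.
\end{gather*}
Then $D$ is a $\ca$-algebra and $\A_0$ is an ideal of $\A$. Moreover $\A=D+\A_0$, and $E_{P^*}|_\A$ is the projection onto $D$ along $\A_0$. We say that $\A$ has \emph{unique representing functionals} if any two positive functionals on $B$ that vanish on $\A_0$ and agree on $D$ are equal. For the polydisc algebra this asks whether the origin has a unique representing measure on the torus.

A \emph{product system} over $P$ \cite{Fow02} is a family $X=(X_p)_{p\in P}$ of $\ca$-correspondences over $A=X_e$ with an associative multiplication. The multiplication extends the module actions and induces unitaries $X_p\otimes_AX_q\to X_{pq}$ for $p\neq e$. Left actions may be degenerate, although this cannot happen when $P^*\neq\{e\}$. On the Fock space $\F=\oplus_pX_p$ put $\lambda(\xi)\eta=\xi\eta$. For $\xi,\eta\in X_p$ we have $\lambda(\xi)^*\lambda(\eta)=\lambda(\sca{\xi,\eta})$, and $\lambda(\xi)^*X_m=0$ if $m\notin pP$. We write $\T_X$ for the $\ca$-algebra generated by the operators $\lambda(\xi)$. Their closed linear span is the \emph{tensor algebra} $\T_X^+$. We identify each $X_p$ with its isometric image in $\cenv(\T_X^+)$.

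We use the following theorem of Sehnem \cite{Seh22}; for a single correspondence it follows from \cite{KK06}.

\begin{theorem}[Sehnem]\label{T:sehnem}
The $\ca$-algebra $B=\cenv(\T_X^+)$ is graded, and $X_p\subseteq B_p$ for all $p\in P$.
\end{theorem}

Left actions are non-degenerate in \cite{Seh22}. In the degenerate case, apply the theorem to the same fibres over $A^\sharp$. The new tensor algebra is the unitization of $\T_X^+$, and $\cenv(\T_X^+)$ is the graded subalgebra generated by $X$.

Note that $(X_p)$ is an analytic family in $B$. Indeed, for $e\neq u\in P^*$ we have $X_u^*=X_u^*A=X_u^*X_uX_{u^{-1}}\subseteq X_{u^{-1}}$.

A correspondence is a \emph{Hilbert bimodule} if it has a left $A$-valued inner product with $[\xi,\eta]\zeta=\xi\sca{\eta,\zeta}$. Such an inner product is unique, and its existence forces the left action to be non-degenerate. If all fibres of $X$ are Hilbert bimodules we define the ideals
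\[
L_p=\cspan\,[X_p,X_p],\qquad R_p=\cspan\,\sca{X_p,X_p}.
\]
They satisfy $L_pX_p=X_p=X_pR_p$. A tensor product of Hilbert bimodules is a Hilbert bimodule with $[\xi\otimes\eta,\xi'\otimes\eta']=[\xi[\eta,\eta'],\xi']$. By uniqueness of the left inner product,
\begin{equation}\label{eq:L}
L_{pq}=\cspan\,[X_pL_q,X_p],\qquad\text{and hence}\qquad L_{pq}X_p\subseteq X_pL_q .
\end{equation}

\section{The Dirichlet Property for Product Systems}\label{S:main}

We call a product system $X$ \emph{linear} if
\begin{enumerate}
\item[(L1)] every $X_p$ is a Hilbert bimodule;
\item[(L2)] $L_pL_q=0$ whenever $p,q$ are not left comparable;
\item[(L3)] $R_pR_q=0$ whenever $p,q$ are not right comparable.
\end{enumerate}
The main theorem rests on two lemmas. The first one uses only the grading.

\begin{lemma}\label{L:graded}
For an analytic family $(Y_p)$ in a graded $\ca$-algebra $B$ the following are equivalent:
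\begin{enumerate}
\item[\textup{(a)}] $B_p=Y_p$ for $p\in P$, and $B_g=0$ for $g\notin P\cup P^{-1}$;
\item[\textup{(b)}] $\A+\A^*$ is dense in $B$;
\item[\textup{(c)}] $\A$ has unique representing functionals.
\end{enumerate}
They all hold if $\A$ is logmodular in $B$.
\end{lemma}

\begin{proof}
The implications (a) $\Rightarrow$ (b) $\Rightarrow$ (c) are clear.

Assume (c). Let $\omega=\omega_+-\omega_-$ be a hermitian functional on $B[P^*]$ that vanishes on $D$. The positive functionals $\omega_\pm\circ E_{P^*}$ vanish on $\A_0$ and agree on $D$, so $\omega=0$. By the Hahn--Banach theorem $D=B[P^*]$. Hence $B_u=Y_u$ for $u\in P^*$, and in particular $B_e=Y_e$.

Now let $g\notin P^{-1}$, and put $Y_g=0$ if $g\notin P$. We must show that $B_g=Y_g$. The space $J=Y_g^*Y_g$ is an ideal of $B_e=Y_e$, and $Y_g=Y_gJ$. Fix $b\in B_g$ and a state $\omega$ of $B_e$ that vanishes on $J$. For $z\in\bbT$ define a positive functional on $B$ by
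\begin{align*}
\phi_z(c)&=\omega E\big((1+zb)^*c(1+zb)\big)\\
&=\omega E(c+b^*cb)+\bar z\,\omega E(b^*c)+z\,\omega E(cb).
\end{align*}
Let $c\in Y_p$. Then $E(cb)=0$, because $pg\neq e$. Also $E(b^*c)=0$ unless $p=g$, in which case $b^*c\in B_g^*Y_gJ\subseteq J$. Thus $\phi_z(c)=\omega E(c+b^*cb)$. This does not depend on $z$, and it is zero if $p\neq e$. By (c) the functionals $\phi_z$ all coincide, so the coefficient $\omega E(b^*c)$ of $\bar z$ vanishes for every $c\in B$. In particular $\omega(b^*b)=0$. As $\omega$ was arbitrary we get $b^*b\in J$, and therefore
\[
b\in B_gJ=B_gY_g^*Y_g\subseteq B_eY_g\subseteq Y_g .
\]
This proves (a).

Finally suppose that $\A$ is logmodular. We deduce (c) by Hoffman's argument \cite{Hof62}; see also \cite{BL03}. Let $\phi_1,\phi_2$ be positive functionals that vanish on $\A_0$ and agree on $D$. Extend them to positive functionals on $B^\sharp$ with the same value $\kappa$ at $1$. Let $a=d+a_0$ be invertible in $\A^\sharp$, where $d\in D^\sharp$ and $a_0\in\A_0$. Then $d$ is invertible and $a^{-1}-d^{-1}\in\A_0$. Since $\A_0$ is an ideal, the cross terms vanish when we expand $\phi_1(a^*a)$ and $\phi_2(a^{-1}(a^{-1})^*)$. Hence
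\[
\phi_1(a^*a)+\phi_2\big((a^*a)^{-1}\big)\geq\phi_1\big(d^*d+(d^*d)^{-1}\big)\geq2\kappa .
\]
By logmodularity $\phi_1(e^{th})+\phi_2(e^{-th})\geq2\kappa$ for all $h=h^*\in B$ and $t\in\bbR$. Equality holds at $t=0$, and differentiating there gives $\phi_1(h)=\phi_2(h)$.
\end{proof}

The second lemma transfers the left inner products to the $\ca$-envelope. Its proof shifts a given vector of the Fock space as far from the vacuum as the product system allows.

\begin{lemma}\label{L:cov}
If $X$ satisfies \textup{(L1)} and \textup{(L2)}, then $\xi\eta^*=[\xi,\eta]$ in $\cenv(\T_X^+)$ for all $p\in P$ and $\xi,\eta\in X_p$.
\end{lemma}

\begin{proof}
Let $\J$ be the ideal of $\T_X$ generated by all the operators
\[
k=\lambda([\xi,\eta])-\lambda(\xi)\lambda(\eta)^*,\qquad \xi,\eta\in X_p,\ p\in P .
\]
It suffices to show that the quotient map by $\J$ is completely isometric on $\T_X^+$. For then $\T_X/\J$ is a $\ca$-cover, and it maps onto the $\ca$-envelope. We write $p\leq q$ if $q\in pP$.

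Fix such a $k$, arising from the fibre $X_p$, and let $m\in P$. If $p\leq m$ then $X_m=X_pX_{p^{-1}m}$, and $k$ vanishes on $X_m$ by the bimodule identity. Otherwise $kX_m\subseteq L_pX_m=L_pL_mX_m$. By (L2) and \eqref{eq:L} we obtain
\begin{equation}\label{eq:k}
kX_m\neq0\quad\Longrightarrow\quad p=ms\text{ with }s\in P\setminus P^*,\text{ and }kX_m\subseteq X_mL_s .
\end{equation}

Let $\sigma$ be an irreducible representation of $A$ on $K$, and put
\[
S=\{r\in P\mid\sigma(L_r)\neq0\}.
\]
Then $e\in S$. Since $\ker\sigma$ is prime, (L2) shows that any two elements of $S$ are left comparable. For $r\in S$ let $\widetilde X_r$ be the conjugate bimodule, and let $\sigma_r$ be the representation of $A$ on $K_r=\widetilde X_r\otimes_\sigma K$. The map $\xi\otimes\tilde\eta\otimes h\mapsto\sigma([\xi,\eta])h$ identifies $X_r\otimes K_r$ with $\sigma(L_r)K=K$, as representations of $A$. Moreover
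\[
\|\sigma_r(a)(\tilde\xi\otimes h)\|^2=\sca{h,\sigma([\xi a^*a,\xi])h},
\]
and so \eqref{eq:L} gives
\begin{equation}\label{eq:S}
\sigma_r(L_s)\neq0\quad\Longrightarrow\quad rs\in S .
\end{equation}

Let $\pi$ and $\pi_r$ be the induced representations of $\T_X$ on $\F\otimes_\sigma K$ and $\F\otimes_{\sigma_r}K_r$. The identifications
\[
X_m\otimes K=X_m\otimes X_r\otimes K_r=X_{mr}\otimes K_r
\]
define an isometry $V_r\colon\F\otimes K\to\F\otimes K_r$, because $m\mapsto mr$ is injective. By associativity $V_r\pi(T)=\pi_r(T)V_r$ for $T\in\T_X^+$.

Let $w$ be a word, possibly empty, in the operators $\lambda(\zeta)$ and their adjoints. It has a degree $g\in G$: it maps $X_m$ into $X_{gm}$, or to zero if $gm\notin P$. Let $v\in X_m\otimes K$ and put $r_0=(gm)^{-1}p\in G$. Note that $r_0$ does not depend on $r$. Suppose that $\pi_r(kw)V_rv\neq0$. Since $\pi_r(w)V_rv\in X_{gmr}\otimes K_r$, relation \eqref{eq:k} gives $p=gmrs$ with $s\in P\setminus P^*$ and $\sigma_r(L_s)\neq0$. Thus $r_0=rs$ lies in $S$ by \eqref{eq:S}, and $r_0\not\leq r$. Consequently $\pi_r(kw)V_rv=0$ for all $r\in S$ if $r_0\notin S$, and for all $r\in S$ with $r\geq r_0$ if $r_0\in S$.

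The elements $ckw$, with $c\in\T_X$, span a dense subspace $\J_0$ of $\J$. Take $T\in M_n(\T_X^+)$, $j\in M_n(\J_0)$ and a finitely supported $v\in(\F\otimes K)^n$. Every finite subset of $S$ has an upper bound in $S$. By the previous paragraph there is thus an $r\in S$ with $\pi_r(j)V_rv=0$. Therefore
\[
\|\pi(T)v\|=\|\pi_r(T+j)V_rv\|\leq\|T+j\|\,\|v\| .
\]
As $\sigma$ varies, the representations $\pi$ separate the points of $\T_X$. Hence $\|T\|\leq\|T+j\|$, as required.
\end{proof}

\begin{theorem}\label{T:main}
Let $X$ be a product system over a submonoid $P$ of a group, and let $B=\cenv(\T_X^+)$. The following are equivalent:
\begin{enumerate}
\item[\textup{(1)}] $X$ is linear;
\item[\textup{(2)}] $B_p=X_p$ for $p\in P$, and $B_g=0$ for $g\notin P\cup P^{-1}$;
\item[\textup{(3)}] $\T_X^+$ is Dirichlet;
\item[\textup{(4)}] $\T_X^+$ has unique representing functionals.
\end{enumerate}
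They all hold if $\T_X^+$ is logmodular.
\end{theorem}

\begin{proof}
By Theorem \ref{T:sehnem} and Lemma \ref{L:graded}, items (2), (3) and (4) are equivalent and follow from logmodularity.

Assume (2). Then $X_pX_p^*\subseteq B_e=A$, so $[\xi,\eta]=\xi\eta^*$ makes $X_p$ a Hilbert bimodule. Furthermore
\[
L_pL_q\subseteq X_pB_{p^{-1}q}X_q^*\qquad\text{and}\qquad R_pR_q\subseteq X_p^*B_{pq^{-1}}X_q .
\]
This gives (L2) and (L3), so (1) holds.

Assume (1), and let $p,q\in P$. We compute in $B$. If $q=pr$ with $r\in P$ then $X_p^*X_q=X_p^*X_pX_r\subseteq X_r$. If $p=qr$ then $X_p^*X_q\subseteq X_r^*$ by taking adjoints. In the remaining case $X_p^*X_q=X_p^*L_pL_qX_q=0$.

If $p=rq$ with $r\in P$, then Lemma \ref{L:cov} gives
\[
X_pX_q^*=X_rX_qX_q^*=X_rL_q\subseteq X_r .
\]
If $q=rp$ then $X_pX_q^*\subseteq X_r^*$. In the remaining case $X_pX_q^*=X_pR_pR_qX_q^*=0$. So the closure of $\T_X^++(\T_X^+)^*$ is a $\ca$-algebra. It contains $\T_X^+$, hence it equals $B$, and (3) holds.
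\end{proof}

When $G=P\cup P^{-1}$ conditions (L2) and (L3) are void. Thus the injectivity hypothesis in \cite{KKLL} can be dropped: over a total order, $\T_X^+$ is Dirichlet if and only if every fibre is a Hilbert bimodule.

\section{Logmodularity}\label{S:log}

\begin{definition}
We say that $P\subseteq G$ is \emph{lexicographic} if there is a descending series of subgroups $(G_\alpha)_{\alpha\leq\gamma}$, indexed by ordinals, such that:
\begin{enumerate}
\item[(i)] $G_0=G$, and $G_\alpha=\bigcap_{\beta<\alpha}G_\beta$ for limit ordinals $\alpha$;
\item[(ii)] for $\alpha<\gamma$, the group $G_{\alpha+1}$ is the kernel of a homomorphism $\theta_\alpha$ from $G_\alpha$ to a totally ordered abelian group, and $\theta_\alpha\geq0$ on $P\cap G_\alpha$;
\item[(iii)] $P\cap G_\gamma=P^*$.
\end{enumerate}
\end{definition}

If $G$ is abelian we can take $\gamma=1$. Indeed, let $\Gamma$ be $G/P^*$ modulo its torsion subgroup. Then $P\setminus P^*$ maps to a subsemigroup of $\Gamma$ avoiding the identity, and every such subsemigroup is positive for some total order of $\Gamma$. We can also take $\gamma=1$ when some homomorphism $G\to\bbR$ is strictly positive on $P\setminus P^*$, as for free monoids and Artin monoids. The monoid $\bbN\rtimes\bbN^\times$ is lexicographic with $\gamma=2$. The Magnus orders of free groups are lexicographic by means of the lower central series.

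Until Theorem \ref{T:log} we fix such a series and a unital graded $\ca$-algebra $B$ with $B_g=0$ for $g\notin P\cup P^{-1}$. We put $\A=\cspan\{B_p\mid p\in P\}$, and we write $\A^{-1}$ for its group of invertible elements. Our tools are classical. One is the prediction error of Helson and Lowdenslager \cite{HL58} and Arveson \cite{Arv67}. The other is the Neumann series of Wiener--Hopf theory; see \cite{CG81}, and \cite{RSW02} for almost periodic matrix functions. We apply them along the series, one step at a time.

For $\alpha\leq\gamma$ let
\[
Q_\alpha=\bigcup_{\beta<\alpha}\{g\in G_\beta\mid\theta_\beta(g)>0\}.
\]
This set is closed under products, and $G_\alpha Q_\alpha G_\alpha=Q_\alpha$. The group $G$ is the disjoint union of $Q_\alpha$, $G_\alpha$ and $Q_\alpha^{-1}$, and $P\subseteq Q_\alpha\cup G_\alpha$. Put
\[
C_\alpha=B[G_\alpha],\qquad E_\alpha=E_{G_\alpha},\qquad\I_\alpha=\cspan\{B_g\mid g\in Q_\alpha\}.
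\]
Then $\I_\alpha$ is an ideal of the algebra $C_\alpha+\I_\alpha$, and $E_\alpha$ is multiplicative on that algebra. Since $Q_\alpha$ does not meet $P^{-1}$, the hypothesis on $B$ gives $\I_\alpha\subseteq\A\subseteq C_\alpha+\I_\alpha$. Also $E_\alpha(\A)\subseteq\A$, and $C_\gamma\subseteq\A$ by (iii).

Let $\E_\alpha$ be the Hilbert $C_\alpha$-module obtained by completing $B$ for the inner product $\sca{b,c}=E_\alpha(b^*c)$. Write $\|\cdot\|_\alpha$ for its norm. It is the orthogonal sum of the closure $\H_\alpha$ of $C_\alpha+\I_\alpha$ and the closure of $\I_\alpha^*$. The projection $\Pi_\alpha$ onto $\H_\alpha$ acts on a polynomial by deleting the terms with degree in $Q_\alpha^{-1}$. For a positive invertible $x\in B$ define
\[
T_\alpha(x)=\Pi_\alpha x|_{\H_\alpha},\qquad\Sigma_\alpha(x)=\sca{1,T_\alpha(x)^{-1}1}^{-1}\in C_\alpha .
\]
Both are positive and invertible, and they depend continuously on $x$. If $x\in C_\alpha$ then $\Sigma_\alpha(x)=x$. An element $a\in\A^{-1}$ restricts to an invertible $\hat a\in\L(\H_\alpha)$, with $\hat a^*1=E_\alpha(a)^*$ and $T_\alpha(a^*xa)=\hat a^*T_\alpha(x)\hat a$. It follows that
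\begin{equation}\label{eq:cong}
\Sigma_\alpha(a^*xa)=E_\alpha(a)^*\,\Sigma_\alpha(x)\,E_\alpha(a),\qquad\text{where }E_\alpha(a)\in\A^{-1}.
\end{equation}

For positive invertible $x,x'$ write $x\sim x'$ if $x'$ lies in the closure of $\{a^*xa\mid a\in\A^{-1}\}$. Equivalently, for each $\varepsilon>0$ there is an $a\in\A^{-1}$ with
\[
e^{-\varepsilon}x'\leq a^*xa\leq e^{\varepsilon}x'.
\]
The second description shows that $\sim$ is an equivalence relation. It also shows that its graph is closed among pairs of positive invertible elements. By \eqref{eq:cong} each $\Sigma_\alpha$ preserves $\sim$.

\begin{lemma}\label{L:step}
Let $x\in B$ be a positive invertible polynomial.
\begin{enumerate}
\item[\textup{(1)}] If $\alpha$ is a limit ordinal, then $\Sigma_\beta(x)\to\Sigma_\alpha(x)$ in norm as $\beta\uparrow\alpha$.
\item[\textup{(2)}] If $\alpha<\gamma$ and $x\in C_\alpha$, then $a^*xa=\Sigma_{\alpha+1}(x)$ for some $a\in\A^{-1}$.
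\end{enumerate}
\end{lemma}

\begin{proof}
After scaling we may assume that $h=1-x$ has norm $\rho<1$. Let $F\subseteq G$ consist of $e$ and the degrees that occur in $h$. For $\beta\leq\gamma$ put $y_n^\beta=(\Pi_\beta h)^n1$. This is a polynomial with degrees in $F^n$, and
\begin{equation}\label{eq:neumann}
\|y_n^\beta\|_\beta\leq\rho^n,\qquad\Sigma_\beta(1-th)^{-1}=\sum_{n\geq0}t^nE_\beta(y_n^\beta)\quad(0\leq t\leq1).
\end{equation}

(1) Fix $N$. For all sufficiently large $\beta<\alpha$, the finite set $F^N$ has the same intersections with $G_\beta$ and $Q_\beta$ as with $G_\alpha$ and $Q_\alpha$. For these $\beta$ we have $E_\beta(y_n^\beta)=E_\alpha(y_n^\alpha)$ for $n\leq N$. By \eqref{eq:neumann},
\[
\|\Sigma_\beta(x)^{-1}-\Sigma_\alpha(x)^{-1}\|\leq2\rho^{N+1}/(1-\rho),
\]
and the claim follows.

(2) Write $y_n=y_n^{\alpha+1}$ and $\I=\I_{\alpha+1}$. Now $F\subseteq G_\alpha$. As $\theta_\alpha$ has abelian range, it takes at most $(n+1)^{|F|}$ values on $F^n$. Split $y_n=\sum_jb_j$ according to these values. Then $\sum_jb_j^*b_j=E_{\alpha+1}(y_n^*y_n)$, so $\|b_j\|\leq\rho^n$ and
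\begin{equation}\label{eq:growth}
\|y_n\|\leq(n+1)^{|F|}\rho^n .
\end{equation}
Hence $y(t)=\sum_nt^ny_n$ converges in the norm of $B$, uniformly for $t\in[0,1]$. Its sum lies in $C_{\alpha+1}+\I$.

Put $x_t=1-th$ and $s_t=\Sigma_{\alpha+1}(x_t)$. By \eqref{eq:neumann} we have $E_{\alpha+1}(y(t))=s_t^{-1}$, and therefore
\[
a_t:=y(t)s_t\in1+\I\subseteq\A .
\]
Since $hy_n-y_{n+1}\in\I^*$, we get
\[
x_ty(t)=1-\sum_{n\geq0}t^{n+1}(hy_n-y_{n+1})\in1+\I^* .
\]
Thus the self-adjoint element $w=a_t^*x_ta_t-s_t$ lies in $\I^*$. Then so does $w^2$, whence $E(w^2)=0$ and $w=0$. That is, $a_t^*x_ta_t=s_t$.

It remains to invert $a_1$ in $\A$. The path $a_t$ is continuous and $a_0=1$. The set of $t$ with $a_t\in\A^{-1}$ is open in $[0,1]$. On this set $a_t^{-1}=s_t^{-1}a_t^*x_t$ is uniformly bounded, so the set is also closed. Hence $a=a_1$ has the required properties.
\end{proof}

\begin{theorem}\label{T:log}
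Let $X$ be a product system over a lexicographic monoid $P$. Then $\T_X^+$ is logmodular if and only if the equivalent conditions of Theorem \ref{T:main} hold.
\end{theorem}

\begin{proof}
One direction is part of Theorem \ref{T:main}. For the other, item (2) of that theorem allows us to take $B=\cenv(\T_X^+)^\sharp$ and $\A=(\T_X^+)^\sharp$ above. We prove by induction on $\alpha\leq\gamma$ that
\[
x\sim\Sigma_\alpha(x)\qquad\text{for every positive invertible }x\in B .
\]
This is trivial for $\alpha=0$. At a limit ordinal it holds for polynomials by Lemma \ref{L:step}(1) and the closedness of $\sim$. It then holds for all $x$ by density.

Suppose that it holds for $\alpha<\gamma$. By Lemma \ref{L:step}(2) and density, $x'\sim\Sigma_{\alpha+1}(x')$ for every positive invertible $x'\in C_\alpha$. Taking $x'=\Sigma_\alpha(x)$ we find an $x''\in C_{\alpha+1}$ with $x\sim x''$. Since $\Sigma_{\alpha+1}$ preserves $\sim$,
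\[
\Sigma_{\alpha+1}(x)\sim\Sigma_{\alpha+1}(x'')=x''\sim x .
\]
This completes the induction.

Finally $\Sigma_\gamma(x)^{1/2}$ is invertible in $C_\gamma\subseteq\A$, so $x\sim\Sigma_\gamma(x)\sim1$. Hence $x$ is a limit of elements $a^*a$ with $a\in\A^{-1}$.
\end{proof}

For $P=\bbZ_+$ we obtain the following strengthening of \cite[Theorem 2.2]{Kak13}. Recall that in this case the $\ca$-envelope is $\O_X$ \cite{KK06}.

\begin{corollary}
For a $\ca$-correspondence $X$ over $A$ the following are equivalent:
\begin{enumerate}
\item[\textup{(1)}] $X$ is a Hilbert bimodule;
\item[\textup{(2)}] $\T_X^+$ is Dirichlet;
\item[\textup{(3)}] $\T_X^+$ is logmodular;
\item[\textup{(4)}] positive functionals on $\O_X$ that vanish on $X^{\otimes n}$ for all $n\geq1$ are determined by their restrictions to $A$.
\end{enumerate}
\end{corollary}

\begin{remark}\label{R:open}
We do not know whether Theorem \ref{T:log} holds for every submonoid of a group. The test case is the closed span $\A$ of $P$ in $\ca_r(G)$, where $P$ is the positive cone of a left order of $G$. This algebra is logmodular whenever $G$ has the rapid decay property \cite{Jol90}, and so for every left order of a free group. To see this, run the proof of Lemma \ref{L:step}(2) with the trace in place of $E_{\alpha+1}$ and with $\I=\A_0$. Rapid decay gives $\|y_n\|\leq c(n+1)^d\rho^n$ in place of \eqref{eq:growth}, and the rest of that proof is unchanged.
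\end{remark}

\section{Applications}\label{S:app}

\subsection{Semi-Dirichlet Tensor Algebras}

The tensor algebra of a single correspondence is always semi-Dirichlet \cite{DK11}. For product systems the property depends only on which fibres are non-zero.

\begin{theorem}\label{T:semi}
The algebra $\T_X^+$ is semi-Dirichlet if and only if $X_m=0$ whenever $m\in pP\cap qP$ for some $p,q$ that are not left comparable.
\end{theorem}

\begin{proof}
If $p,q$ are left comparable, then $X_p^*X_q$ lies in $\T_X^+$ or in its adjoint. If they are not, then $X_p^*X_q$ lies in $B_{p^{-1}q}$, and the projection onto this fibre kills $\T_X^++(\T_X^+)^*$. So $\T_X^+$ is semi-Dirichlet exactly when $X_p^*X_q=0$ in the $\ca$-envelope for all such pairs.

Suppose that $X_p^*X_q=0$ and $m=pr=qs$. Then $X_m^*X_m=X_r^*X_p^*X_qX_s=0$, so $X_m=0$. Conversely, suppose that $X_m=0$ for all $m\in pP\cap qP$. Then $\lambda(X_p)^*\lambda(X_q)X_s\subseteq\lambda(X_p)^*X_{qs}=0$ for every $s\in P$. Hence $X_p^*X_q=0$ already in $\T_X$.
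\end{proof}

\begin{example}
Let $P=\bbZ_+^k$, and let $X_1,\dots,X_k$ be the fibres over the generators. By Theorem \ref{T:semi}, $\T_X^+$ is semi-Dirichlet if and only if $X_i\otimes X_j=0$ for $i\neq j$. In that case $\F$ is the Fock space of the single correspondence $X_1\oplus\dots\oplus X_k$, and $\T_X^+$ is its tensor algebra. So passing to higher rank produces no new semi-Dirichlet, Dirichlet or logmodular tensor algebras.
\end{example}

\subsection{Dynamical Systems}

Let $P$ act by continuous maps on a non-empty compact Hausdorff space $Z$. Put $X_p=\mathrm{C}(Z)$, with left action $f\mapsto f\circ p$ and product $\xi\eta=(\xi\circ q)\eta$ for $\xi\in X_p$ and $\eta\in X_q$. By \cite[Lemma 2.1]{Kak13}, $X_p$ is a Hilbert bimodule if and only if $p$ is injective with clopen range. In that case $L_p=\mathrm{C}(pZ)$ and $R_p=\mathrm{C}(Z)$. Theorem \ref{T:main} now gives the following.

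\begin{corollary}\label{C:dyn}
The algebra $\T_X^+$ is Dirichlet if and only if every $p\in P$ is injective with clopen range, any two elements of $P$ are right comparable, and $pZ\cap qZ=\emptyset$ whenever $p,q$ are not left comparable.
\end{corollary}

When $Z$ is a point, $\T_X^+$ is generated by the left regular representation of $P$. It is Dirichlet exactly when $P\cup P^{-1}$ is a group. For other spaces this need not be so.

\begin{example}\label{E:dyadic}
Let $G$ be the group of maps $(k,b)\colon z\mapsto2^kz+b$, with $k\in\bbZ$ and $b\in\bbZ[1/2]$. Let
\[
P=\{(k,b)\mid k\geq1,\ b\in\bbZ\}\cup\{(0,b)\mid b\in\bbZ_+\}
\]
act on the space $Z$ of $2$-adic integers. Take $p=(k,b)$ and $q=(l,c)$ in $P$ with $k\leq l$. Then
\[
qp^{-1}=(l-k,\,c-2^{l-k}b)\in P\cup P^{-1},\qquad p^{-1}q=(l-k,\,2^{-k}(c-b)).
\]
The latter lies in $P\cup P^{-1}$ exactly when $2^k$ divides $c-b$, that is, when the clopen sets $pZ$ and $qZ$ meet. By Corollary \ref{C:dyn} the tensor algebra is Dirichlet. It is also logmodular, since $P$ is lexicographic with $\theta_0(k,b)=k$ and $\theta_1(0,b)=b$. All fibres are full, yet $(1,0)$ and $(1,1)$ are not left comparable, so $P$ is not a total order.
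\end{example}

\subsection{Subproduct Systems}

Let $G$ be abelian and $P^*=\{e\}$. A \emph{subproduct system} \cite{SS09,Vis12} is defined like a product system with non-degenerate left actions, except that the maps $X_p\otimes X_q\to X_{pq}$ are only required to be adjointable coisometries. Its tensor algebra is defined on $\F$ as before. The following theorem requires no description of the $\ca$-envelope.

\begin{theorem}
For a subproduct system $X$ over such a monoid $P$ the following are equivalent:
\begin{enumerate}
\item[\textup{(1)}] $X$ is a linear product system;
\item[\textup{(2)}] $\T_X^+$ is Dirichlet;
\item[\textup{(3)}] $\T_X^+$ is logmodular;
\item[\textup{(4)}] $\T_X^+$ has unique representing functionals.
\end{enumerate}
\end{theorem}

\begin{proof}
The compact group $\widehat G$ acts on $\T_X^+$ by conjugation with diagonal unitaries of $\F$. These completely isometric automorphisms extend to a continuous action on $B=\cenv(\T_X^+)$. So $B$ is graded, and the isometric copies of the $X_p$ form an analytic family in it.

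By Theorems \ref{T:main} and \ref{T:log} it suffices to show that each of (2), (3) and (4) forces $X$ to be a product system. In each case Lemma \ref{L:graded} gives $B_e=A$. Hence $\xi^*\xi\in A$ for $\xi\in X_p$, and
\[
\|a^*\xi^*\xi a\|=\|\xi a\|^2=\|a^*\sca{\xi,\xi}a\|\qquad\text{for all }a\in A .
\]
Two positive elements of $A$ with this property are equal \cite[Lemma 3.4]{Lan95}. By polarization $\xi^*\xi'=\sca{\xi,\xi'}$ on every fibre. Thus for $\xi,\xi'\in X_p$ and $\eta,\eta'\in X_q$,
\[
\sca{\xi\eta,\xi'\eta'}=\eta^*\xi^*\xi'\eta'=\sca{\eta,\sca{\xi,\xi'}\eta'} .
\]
So the coisometries $X_p\otimes X_q\to X_{pq}$ are isometric, and $X$ is a product system.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arv67} W.B. Arveson, \emph{Analyticity in operator algebras}, Amer. J. Math. \textbf{89} (1967), 578--642.

\bibitem{BL03} D.P. Blecher and L.E. Labuschagne, \emph{Logmodularity and isometries of operator algebras}, Trans. Amer. Math. Soc. \textbf{355} (2003), 1621--1646.

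\bibitem{BL06} D.P. Blecher and L.E. Labuschagne, \emph{Characterizations of noncommutative $H^\infty$}, Integral Equations Operator Theory \textbf{56} (2006), 301--321.

\bibitem{BLM} D.P. Blecher and C. Le Merdy, \emph{Operator algebras and their modules}, Oxford University Press, 2004.

\bibitem{CG81} K.F. Clancey and I. Gohberg, \emph{Factorization of matrix functions and singular integral operators}, Birkh\"auser, 1981.

\bibitem{DK11} K.R. Davidson and E.G. Katsoulis, \emph{Dilation theory, commutant lifting and semicrossed products}, Doc. Math. \textbf{16} (2011), 781--868.

\bibitem{Exel} R. Exel, \emph{Partial dynamical systems, Fell bundles and applications}, American Mathematical Society, 2017.

\bibitem{Fow02} N.J. Fowler, \emph{Discrete product systems of Hilbert bimodules}, Pacific J. Math. \textbf{204} (2002), 335--375.

\bibitem{HL58} H. Helson and D. Lowdenslager, \emph{Prediction theory and Fourier series in several variables}, Acta Math. \textbf{99} (1958), 165--202.

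\bibitem{Hof62} K. Hoffman, \emph{Analytic functions and logmodular Banach algebras}, Acta Math. \textbf{108} (1962), 271--317.

\bibitem{Jol90} P. Jolissaint, \emph{Rapidly decreasing functions in reduced $\ca$-algebras of groups}, Trans. Amer. Math. Soc. \textbf{317} (1990), 167--196.

\bibitem{Kak13} E.T.A. Kakariadis, \emph{The Dirichlet property for tensor algebras}, Bull. Lond. Math. Soc. \textbf{45} (2013), 1119--1130; arXiv:1301.3167.

\bibitem{KKLL} E.T.A. Kakariadis, E.G. Katsoulis, M. Laca and X. Li, \emph{Co-universality and controlled maps on product systems over right LCM-semigroups}, Anal. PDE \textbf{16} (2023); arXiv:2108.07494.

\bibitem{KK06} E.G. Katsoulis and D.W. Kribs, \emph{Tensor algebras of $\ca$-correspondences and their $\ca$-envelopes}, J. Funct. Anal. \textbf{234} (2006), 226--233.

\bibitem{Lan95} E.C. Lance, \emph{Hilbert $\ca$-modules}, Cambridge University Press, 1995.

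\bibitem{RSW02} L. Rodman, I.M. Spitkovsky and H.J. Woerdeman, \emph{Abstract band method via factorization, positive and band extensions of multivariable almost periodic matrix functions, and spectral estimation}, Mem. Amer. Math. Soc. \textbf{160} (2002).

\bibitem{Seh20} C.F. Sehnem, \emph{Fell bundles over quasi-lattice ordered groups and $\ca$-algebras of compactly aligned product systems}, arXiv:2001.00998.

\bibitem{Seh22} C.F. Sehnem, \emph{$\ca$-envelopes of tensor algebras of product systems}, J. Funct. Anal. \textbf{283} (2022), 109707; arXiv:2110.08734.

\bibitem{SS09} O.M. Shalit and B. Solel, \emph{Subproduct systems}, Doc. Math. \textbf{14} (2009), 801--868.

\bibitem{Vis12} A. Viselter, \emph{Cuntz--Pimsner algebras for subproduct systems}, Internat. J. Math. \textbf{23} (2012); arXiv:1107.2812.

\end{thebibliography}

\end{document}
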